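\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\vec n}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ic}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nikishin systems and Jacobi matrices on trees]{Nikishin systems and self-adjoint\\ Jacobi matrices on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nikishin systems of $d$ measures whose generating intervals lie alternately to the right and to the left of a point. For $d=2$ these are all Nikishin systems. Their nearest neighbor recurrences do not lead to self-adjoint operators. We show that on a different rooted tree they do generate bounded self-adjoint Jacobi matrices, with Green's functions given by the multiple orthogonal polynomials, and we find the spectrum, spectral type and multiplicity. The matrices depend on one sequence of positive numbers, free of consistency conditions. We prove a Favard theorem: bounded positive sequences correspond bijectively to the nondegenerate weak limits of Nikishin systems, and each such limit has the Nikishin structure at all $d$ levels, up to finitely many boundary terms. This identifies the orthogonality measures of every bounded Hessenberg matrix with a positive bidiagonal factorization.
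\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A compactly supported measure, its orthogonal polynomials, and a bounded Jacobi matrix are three descriptions of one object. Aptekarev, Denisov, and Yattselev \cite{ADY20} carried a part of this correspondence over to the multiple orthogonal polynomials (MOPs) of Angelesco systems, with $\Z_+$ replaced by a rooted tree. They posed the problem of building a spectral theory for the other classical family, Nikishin systems. That problem is the subject of this paper. We begin with the terminology.

\subsection{Multiple orthogonal polynomials}

Let $\vec\mu=(\mu_1,\ldots,\mu_d)$ be a vector of compactly supported real measures on $\R$. Let $\n\in\Z_+^d$ and $|\n|:=n_1+\cdots+n_d$.

\begin{definition}
The type II polynomial $P_\n$ is the monic polynomial of degree $|\n|$ such that $\int x^kP_\n\,d\mu_j=0$ for $0\le k<n_j$ and all $j$. The type I form is $Q_\n=\sum_jA_\n^{(j)}d\mu_j$, where $\deg A_\n^{(j)}<n_j$ and
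\[
\int x^kQ_\n=0\quad(0\le k<|\n|-1),\qquad \int x^{|\n|-1}Q_\n=1 .
\]
The multi-index $\n$ is normal if these conditions have unique solutions.
\end{definition}

We write
\[
\widehat\mu(z):=\int\frac{d\mu(x)}{z-x},\qquad L_\n(z):=\int\frac{Q_\n(x)}{z-x}
\]
for the Markov function of $\mu$ and for the function of the second kind. If $P_\n^{(j)}$ is the polynomial part of $P_\n\widehat\mu_j$, then the conditions on $P_\n$ say that
\begin{equation}\label{HP}
P_\n(z)\widehat\mu_j(z)-P_\n^{(j)}(z)=\mathcal O\big(z^{-n_j-1}\big),\qquad z\to\infty .
\end{equation}
The ratios $P_\n^{(j)}/P_\n$ are the Hermite--Pad\'e approximants to $\widehat\mu_j$; see \cite{NS}.

\subsection{Recurrence relations}

The operators of \cite{ADY20} come from the nearest neighbor relations \cite{VA11}
\[
xP_\n=P_{\n+\vec e_j}+b_{\n,j}P_\n+\sum_{i=1}^da_{\n,i}P_{\n-\vec e_i},
\]
lifted to the tree of lattice paths. They are bounded and self-adjoint when the coefficients are bounded and $a_{\n,i}>0$, which is proved in \cite{ADY20} for Angelesco systems. For two measures, their spectral theory was developed in \cite{ADY21,DY22}. The coefficients obey nonlinear consistency conditions and cannot be chosen freely.

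We shall work with the \emph{step-line} instead. It consists of the multi-indices $\n(l)$, $l\in\Z_+$, with components $n_j=\lfloor(l-j)/d\rfloor+1$, so that $|\n(l)|=l$. If they are all normal, then $xP_{\n(l)}=\sum_kH_{l,k}P_{\n(k)}$, where the Hessenberg matrix $H$ has $d$ subdiagonals. One says that $H$ has a \emph{positive bidiagonal factorization} if
\begin{equation}\label{PBF}
H=B_1\cdots B_dB_0,
\end{equation}
where the only nonzero entries of the factors are
\[
(B_r)_{l,l}=1,\quad (B_r)_{l+1,l}=\alpha_{(d+1)l+r}\quad(1\le r\le d),\qquad (B_0)_{l,l}=\alpha_{(d+1)l},\quad (B_0)_{l,l+1}=1,
\]
and all $\alpha_n$ are positive. For $d\ge2$ the matrix $H$ is far from symmetric.

\subsection{Nikishin systems}

Let $s_1,\ldots,s_d$ be finite positive measures with infinite compact supports, and let $\Delta_k$ be the convex hull of $\supp s_k$. Assume that $\Delta_k\cap\Delta_{k+1}=\varnothing$. Put $s_{j,j}:=s_j$ and $ds_{k,j}:=\widehat s_{k+1,j}\,ds_k$ for $k<j$.

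\begin{definition}
The vector $(s_{1,1},\ldots,s_{1,d})$ is called a Nikishin system \cite{Nik80}. It is alternating if $\Delta_k\subset(0,\infty)$ for odd $k$ and $\Delta_k\subset(-\infty,0)$ for even $k$.
\end{definition}

For $d=2$ every Nikishin system becomes alternating after an affine change of variable. In the alternating case it is convenient to move all the levels to one half-line. Given finite positive measures $\sigma_1,\ldots,\sigma_d$ with compact supports in $(0,\infty)$, define
\begin{equation}\label{phi}
\phi_{j+1,j}:=1,\qquad \phi_{k,j}(x):=\int\frac{x}{x+y}\,\phi_{k+1,j}(y)\,d\sigma_k(y),\quad 1\le k\le j\le d .
\end{equation}
If all the supports are infinite, we call the vector of probability measures
\begin{equation}\label{normal}
d\mu_j=c_j\,\phi_{2,j}\,d\sigma_1,\qquad 1\le j\le d,
\end{equation}
a \emph{Nikishin system in normal form}. Here $c_j>0$ are normalizing constants.

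Every alternating system reduces to this form. Take $\sigma_1=s_1$, and for $k\ge2$ let $\sigma_k$ be the image of $ds_k(y)/|y|$ under $y\mapsto|y|$. Since $\frac{y}{x+y}=1-\frac{x}{x+y}$, downward induction on $k\ge2$ shows that $\widehat s_{k,j}((-1)^kx)$ is a linear combination of $1,\phi_{k,k},\ldots,\phi_{k,j}$ with nonzero last coefficient. Thus $(s_{1,1},\ldots,s_{1,d})$ and $\vec\mu$ differ by an invertible triangular matrix, and they have the same MOPs on the step-line.

\begin{definition}\label{def:N}
A vector $\vec\mu$ of probability measures belongs to the Nikishin class $\NN_d$ if
\begin{itemize}
\item[(a)] it is a weak limit of Nikishin systems in normal form whose measures $\mu_j$ are supported in a fixed bounded interval;
\item[(b)] it is nondegenerate: $p_1d\mu_1+\cdots+p_dd\mu_d=0$ with polynomials $p_j$ only if all $p_j$ vanish.
\end{itemize}
\end{definition}

The construction of \cite{ADY20} does not give a self-adjoint operator for Nikishin systems. Already for $d=2$, Denisov and Yattselev \cite{DY22} found that the coefficients $a_{\n,i}$ take both signs and are in general unbounded. Aptekarev and Lysov \cite{AL21} restored boundedness by changing the interpolation problem. We keep the classical polynomials and change the tree. Our goal is to prove the following for every $d$.

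\begin{itemize}
\item[(A)] An alternating Nikishin system generates bounded self-adjoint Jacobi matrices $\J_1,\ldots,\J_d$ on rooted trees. Their entries are the numbers $\alpha_n^{1/2}$ from \eqref{PBF}, and $\mu_j$ is the spectral measure of $\J_j^2$ at the root. Type I forms give the Green's functions, and type II polynomials describe the finite sections (Theorems~\ref{thm:inf}, \ref{thm:fin}, and \ref{thm:pos}).
\item[(B)] Every bounded positive sequence $\{\alpha_n\}$ comes from exactly one $\vec\mu\in\NN_d$. Every such $\vec\mu$ is given by \eqref{phi}--\eqref{normal} up to boundary terms at $0$ and $\infty$ (Theorem~\ref{thm:favard}).
\item[(C)] The matrices $\J_j$ admit an explicit spectral decomposition, which gives their spectrum, spectral type, and multiplicity (Theorems~\ref{thm:dec} and \ref{thm:type}).
\end{itemize}

For $d=1$, statement (B) is Stieltjes' theorem on continued fractions with positive coefficients. For $d\ge2$, positive $\alpha_n$ were known to produce positive measures $\mu_j$; see \cite{AKV00,AKS09,PSZ23} and the Favard theorem of Branquinho, Foulqui\'e-Moreno, and Ma\~nas \cite{BFM23}. To our knowledge, a Nikishin structure had been found only for special sequences, in the equivalent setting of star-like sets. Aptekarev, Kalyagin, and Saff \cite{AKS09} obtained a formal one for summable perturbations of a constant sequence. Delvaux and L\'opez Garc\'ia \cite{DL13} treated periodic sequences under an additional condition. Statement (B) needs no hypothesis besides boundedness.

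For $d\ge3$ we do not treat systems that are not alternating. A remark after Corollary~\ref{cor:loewner} explains why they lie outside of the correspondence (B).

Section~\ref{sec:S} recalls vector Stieltjes fractions. The trees are introduced in Section~\ref{sec:T}. Section~\ref{sec:N} contains the direct, inverse, and spectral theorems for Nikishin systems. Appendix~\ref{appA} proves positivity of the coefficients, and Appendix~\ref{appB} recovers the Nikishin structure from positivity.

\section{Vector Stieltjes fractions}\label{sec:S}

The algebra in this section is known in various forms; see \cite{AKV00,BFM23,PSZ23}. We include proofs in order to fix the normalizations.

\subsection{The recursion}

Given a real sequence $\alpha=\{\alpha_n\}_{n\ge0}$, consider formal power series $\psi_n(t)$ such that
\begin{equation}\label{rec}
\psi_0=1,\qquad\psi_n(0)=1,\qquad \psi_{n+1}-\psi_n=\alpha_nt\,\psi_{n+d+1},\quad n\ge0 .
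\end{equation}
The ratios $f_n=\psi_{n+1}/\psi_n$ satisfy $f_n=1+\alpha_ntf_nf_{n+1}\cdots f_{n+d}$, which determines them one order at a time. Hence \eqref{rec} has exactly one solution, and its Taylor coefficients are polynomials in $\alpha$. By uniqueness, $\{\psi_{n+k}/\psi_n\}_{k\ge0}$ is the solution for the shifted sequence $\{\alpha_{n+k}\}_{k\ge0}$. Summation of \eqref{rec} gives
\begin{equation}\label{sum}
\psi_m-\psi_n=t\sum_{i=n+d+1}^{m+d}\alpha_{i-d-1}\psi_i,\qquad 0\le n<m .
\end{equation}

From now on $\vec\mu$ is a vector of compactly supported probability measures on $[0,\infty)$.

\begin{definition}
We say that $\vec\mu$ has Stieltjes coefficients $\alpha$ if $\psi_j(t)=\sum_{k\ge0}t^k\int x^kd\mu_j$ for $1\le j\le d$.
\end{definition}

\subsection{Determinants and MOPs}

Put $d\nu_{j+dk}:=x^kd\mu_j$ for $1\le j\le d$ and $k\ge0$. Every $n\ge1$ has a unique representation
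\begin{equation}\label{lr}
n=(d+1)l+r,\qquad l=l(n)\ge0,\quad 1\le r\le d+1 .
\end{equation}
Set
\[
\tau_n:=\det\Big[\int x^p\,d\nu_{r+q}\Big]_{p,q=0}^{l},
\]
and $\tau_n:=1$ for $n\le0$. Note that $\tau_1=\cdots=\tau_d=1$. If $\tau_n\neq0$, there is a unique linear combination $Q_n$ of $\nu_r,\ldots,\nu_{r+l}$ such that $\int x^pQ_n=0$ for $p<l$ and $\int x^lQ_n=1$. It is the type I form with multi-index $\n(l+1)$ for the vector $(\nu_r,\ldots,\nu_{r+d-1})$. For $r=1$ this vector is $\vec\mu$ itself. Let $L_n$ be the function of the second kind of $Q_n$.

\begin{proposition}\label{prop:tau}
The vector $\vec\mu$ has positive Stieltjes coefficients if and only if $\tau_n>0$ for all $n$. In this case
\begin{equation}\label{alpha}
\alpha_n=\frac{\tau_{n-d}\,\tau_{n+d+1}}{\tau_n\,\tau_{n+1}}\quad(n\ge0),\qquad \psi_n(1/z)=z^{l(n)+1}L_n(z)\quad(n\ge1).
\end{equation}
Moreover, $\vec\mu$ is nondegenerate, its step-line is normal, and \eqref{PBF} holds.
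\end{proposition}

\begin{proof}
Let $Q$ be a combination of $\nu_r,\ldots,\nu_{r+l}$ with last coefficient $c$ that annihilates the polynomials of degree less than $l$. Column operations give
\begin{equation}\label{cramer}
\tau_{n-d-1}\int x^lQ=c\,\tau_n ,
\end{equation}
with $n$ as in \eqref{lr}. In particular, the last coefficient of $Q_n$ is $\tau_{n-d-1}/\tau_n$.

Now fix $n\ge0$ and suppose that $\tau_k>0$ for $k\le n+d$. Put $Q_0:=0$, $\widetilde\psi_0:=1$, and
\[
\widetilde\psi_k(t):=\int\frac{x^{l(k)}Q_k}{1-tx},\qquad 1\le k\le n+d .
\]
By orthogonality, $\widetilde\psi_k(1/z)=z^{l(k)+1}L_k(z)$. Let $Q:=xQ_{n+1}-Q_n$ if $d+1$ divides $n$, and $Q:=Q_{n+1}-Q_n$ otherwise. Write $n+d+1=(d+1)l+r$ as in \eqref{lr}. In both cases $Q$ is a combination of $\nu_r,\ldots,\nu_{r+l}$ with the same last coefficient as $Q_{n+1}$. It annihilates the polynomials of degree less than $l$, and
\[
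\widetilde\psi_{n+1}-\widetilde\psi_n=t\int\frac{x^lQ}{1-tx},\qquad \int x^lQ=\frac{\tau_{n-d}\,\tau_{n+d+1}}{\tau_n\,\tau_{n+1}}=:\widetilde\alpha_n ,
\]
the last formula being \eqref{cramer}. If $\widetilde\alpha_n\ne0$, then $Q=\widetilde\alpha_nQ_{n+d+1}$, and so $\widetilde\psi_{n+1}-\widetilde\psi_n=\widetilde\alpha_nt\,\widetilde\psi_{n+d+1}$.

Thus, if all $\tau_n$ are positive, then $\widetilde\psi_n$ solve \eqref{rec} with the coefficients $\widetilde\alpha_n>0$. Conversely, let $\vec\mu$ have positive coefficients $\alpha$. Assume that $\tau_k>0$ and $\psi_k=\widetilde\psi_k$ for $k\le n+d$, which holds for $n=0$. Comparing the coefficients of $t$ we get $\widetilde\alpha_n=\alpha_n$. Hence $\tau_{n+d+1}>0$ and $\psi_{n+d+1}=\widetilde\psi_{n+d+1}$, which completes the induction.

The inequalities $\tau_{(d+1)l+1}\ne0$ mean that the step-line is normal. They also imply that $\nu_1,\nu_2,\ldots$ are linearly independent, which is nondegeneracy. For the columns $\mathbf Q^{(r)}:=(Q_{(d+1)l+r})_{l\ge0}$, the relations $Q=\alpha_nQ_{n+d+1}$ read
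\[
\mathbf Q^{(r+1)}=B_r^{\mathsf T}\mathbf Q^{(r)}\quad(1\le r\le d),\qquad x\mathbf Q^{(1)}=B_0^{\mathsf T}\mathbf Q^{(d+1)} .
\]
Since $\int P_{\n(k)}Q_{(d+1)l+1}=\delta_{kl}$, this gives \eqref{PBF}.
\end{proof}

\section{Jacobi matrices on trees and MOPs}\label{sec:T}

In this section $\alpha$ is a positive sequence and $j\in\{1,\ldots,d\}$.

\subsection{JMs on infinite trees and MOPs of the first type}

The vertices of the tree $\T_j$ are the finite integer sequences $Y=(n_0,n_1,\ldots,n_k)$, $k\ge1$, such that
\[
n_0=0,\qquad n_1=j,\qquad n_{i-2}+d+1\le n_i\le n_{i-1}+d\quad(2\le i\le k).
\]
The root is $O=(0,j)$. The parent $Y_{(p)}$ of $Y\ne O$ is obtained by deleting the last entry, and $ch(Y)$ is the set of children of $Y$. We put
\[
|Y|:=k-1,\qquad \Pi(Y):=n_k,\qquad \iota(Y):=n_k-n_{k-1},
\]
and call $\Pi(Y)$ the \emph{label} of $Y$. By induction, $1\le\iota(Y)\le d$. The vertex $Y$ has exactly $\iota(Y)$ children, with labels $n_{k-1}+d+1,\ldots,n_k+d$. Along an infinite branch these ranges are adjacent, so every integer $n\ge d+1$ is the label of some vertex.

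For example, let $d=2$ and $j=1$. The root has one child, labeled $3$. Its children are labeled $4$ and $5$, and their children are labeled $6$ and $6,7$. The sizes of the generations are the Fibonacci numbers.

For $Y\ne O$ put $W_Y:=\alpha_{\Pi(Y)-d-1}$, and define the Jacobi matrix
\begin{equation}\label{J}
(\J_jf)_Y:=W_Y^{1/2}f_{Y_{(p)}}+\sum_{Z\in ch(Y)}W_Z^{1/2}f_Z ,
\end{equation}
where the first term is absent for $Y=O$. Let $e_Y$ be the indicator of $Y$. Put $m_Y:=\prod W_Z^{-1/2}$, the product being over the vertices $Z\neq O$ on the path from $O$ to $Y$, including $Y$. The Green's function is $G(Y,O,w):=\langle(\J_j-w)^{-1}e_O,e_Y\rangle$.

\begin{theorem}\label{thm:inf}
{\rm(a)} Let $\alpha$ be bounded. Then $\J_j$ is a bounded self-adjoint operator on $\ell^2(\T_j)$. If $\mu_j$ is the spectral measure of $e_O$ with respect to $\J_j^2$, then $\vec\mu$ has Stieltjes coefficients $\alpha$. For $w\notin\R$ and $n=\Pi(Y)$,
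\begin{equation}\label{green}
G(Y,O,w)=-m_Y^{-1}\,w^{2l(n)+1-|Y|}\,L_n(w^2).
\end{equation}
{\rm(b)} If $\alpha$ is the sequence of Stieltjes coefficients of a vector $\vec\mu$ supported in $[0,R]$, then $\alpha_n\le R$ for all $n$ and $\|\J_j\|^2\le R$.
\end{theorem}

\begin{proof}
Consider the formal series
\[
u_Y:=m_Y^{-1}\,w^{-|Y|-1}\,\psi_{\Pi(Y)}(w^{-2}).
\]
For $Y=(\ldots,n,m)$, identity \eqref{sum} says that $\psi_m-\psi_n=t\sum_{Z\in ch(Y)}W_Z\psi_{\Pi(Z)}$. With $t=w^{-2}$ this is precisely the equation $(w-\J_j)u=e_O$ at $Y$. The equation has only one solution in series in $1/w$ without constant term. Therefore
\begin{equation}\label{series}
u_Y=\sum_{k\ge0}w^{-k-1}\langle\J_j^ke_O,e_Y\rangle,\qquad\text{and in particular}\quad \psi_j(t)=\sum_{k\ge0}t^k\langle\J_j^{2k}e_O,e_O\rangle .
\end{equation}
Here $\J_j$ acts on finitely supported functions, so no boundedness is needed.

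(a) We have $\J_j=S+S^*$, where $Se_Y=\sum_{Z\in ch(Y)}W_Z^{1/2}e_Z$ and $\|S\|^2\le d\sup_n\alpha_n$. The remaining claims follow from \eqref{series} and \eqref{alpha}, first for large $|w|$ and then by analyticity.

(b) The entries of $\J_j$ are nonnegative. Among the closed walks from $O$ of length $2k+2|Y|$, keep those that go straight to $Y$, make a closed walk there, and return. Together with \eqref{series}, this gives for $Y\neq O$
\[
m_Y^{-2}\,W_Y^k\le m_Y^{-2}\langle\J_j^{2k}e_Y,e_Y\rangle\le\int x^{k+|Y|}d\mu_j\le R^{k+|Y|}.
\]
Letting $k\to\infty$ we get $W_Y\le R$. Every $\alpha_n$ is some $W_Y$, so $\J_j$ is bounded. The same inequality shows that the spectral measure of every $e_Y$ is supported in $[-\sqrt R,\sqrt R]$.
\end{proof}

\subsection{JMs on finite trees and MOPs of the second type}

Let $\alpha$ be bounded and $\vec\mu$ be as in Theorem~\ref{thm:inf}(a). Fix $l\ge1$ and $N=(d+1)l$. Labels increase along the branches, so the vertices with $\Pi(Y)\le N$ form a finite subtree. Let $\J_j^{[N]}$ be the restriction of $\J_j$ to it. Define polynomials $\psi^{[N]}_n(t)$ by
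\begin{equation}\label{recN}
\psi_n^{[N]}=0\ \ (n>N),\qquad \psi_N^{[N]}=1,\qquad \psi^{[N]}_n=\psi^{[N]}_{n+1}-\alpha_nt\,\psi^{[N]}_{n+d+1}\ \ (0\le n<N).
\end{equation}

\begin{theorem}\label{thm:fin}
We have $P_{\n(l)}(z)=z^l\psi_0^{[N]}(1/z)$ and
\begin{equation}\label{finite}
\big\langle(\J_j^{[N]}-w)^{-1}e_O,e_O\big\rangle=-\frac1w\,\frac{\psi_j^{[N]}(w^{-2})}{\psi_0^{[N]}(w^{-2})}=-w\,\frac{P^{(j)}_{\n(l)}(w^2)}{P_{\n(l)}(w^2)} .
\end{equation}
\end{theorem}

\begin{proof}
Identity \eqref{sum} holds for $\psi^{[N]}$ when $m\le N$. Replacing $\psi$ by $\psi^{[N]}$ in the definition of $u$, we get $(w-\J_j^{[N]})u=\psi_0^{[N]}(w^{-2})e_O$. This proves the first equality in \eqref{finite}.

For $n\le N$ we have $\psi_n^{[N]}(0)=1$ and $\deg\psi^{[N]}_n\le(N-n)/(d+1)$. Hence $P(z):=z^l\psi^{[N]}_0(1/z)$ is monic of degree $l$, and $P^{(j)}(z):=z^{l-1}\psi_j^{[N]}(1/z)$ is a polynomial. A closed walk of length $2k$ from $O$ meets only labels not exceeding $j+kd$. This is at most $N$ when $k<l+n_j$, where $n_j$ is the $j$-th component of $\n(l)$. So the first $l+n_j$ even moments of $\J_j$ and $\J_j^{[N]}$ at the root agree, that is, $\widehat\mu_j-P^{(j)}/P=\mathcal O(z^{-l-n_j-1})$. This is \eqref{HP}, and $\n(l)$ is normal.
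\end{proof}

\begin{remark}
The polynomial $\psi^{[N]}_0$ is a weighted independence polynomial of a power of a path, which is a claw-free graph. From this point of view \eqref{sum} is the clique recursion of Chudnovsky and Seymour \cite{CS07}. The finite tree is then in the spirit of Godsil's path tree \cite{God81} and of the simplicial clique tree of Leake and Ryder \cite{LR19}.
\end{remark}

\section{Jacobi matrices on trees and Nikishin systems}\label{sec:N}

The results of the previous section apply to Nikishin systems because of the following fact.

\begin{theorem}\label{thm:pos}
If $\vec\mu$ is a Nikishin system in normal form, then $\tau_n>0$ for all $n$.
\end{theorem}

In the language of star-like sets this is essentially contained in \cite{LM18}. A short proof, whose main lemma is needed below, is in Appendix~\ref{appA}.

\subsection{JMs for Nikishin systems: the inverse problem}

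\begin{theorem}\label{thm:favard}
For a vector $\vec\mu$ of compactly supported probability measures on $[0,\infty)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\vec\mu\in\NN_d$;
\item[(ii)] $\tau_n>0$ for all $n$;
\item[(iii)] there is a bounded positive sequence $\alpha$ such that, for each $j$, $\mu_j$ is the spectral measure of $e_O$ with respect to $\J_j^2$.
\end{itemize}
The map $\alpha\mapsto\vec\mu$ is a bijection from the set of bounded positive sequences onto $\NN_d$.

Moreover, for every $\vec\mu\in\NN_d$ there are positive measures $\sigma_2,\ldots,\sigma_d$ on $(0,\infty)$ with infinite supports, and constants $a_{k,j},b_{k,j}\ge0$, such that
\begin{equation}\label{struct1}
d\mu_j=\phi_{2,j}\,d\mu_1\quad\text{on }(0,\infty),\qquad 1\le j\le d,
\end{equation}
where $\phi_{j+1,j}=1$ and, for $2\le k\le j\le d$,
\begin{equation}\label{struct2}
\phi_{k,j}(x)=a_{k,j}+b_{k,j}x+\int_{(0,\infty)}\frac{x}{x+y}\,\phi_{k+1,j}(y)\,d\sigma_k(y).
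\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:tau} and Theorem~\ref{thm:inf} show that (ii) and (iii) are equivalent and that $\alpha$ is determined by $\vec\mu$.

Assume (i), and let $\vec\mu^{(i)}\to\vec\mu$ be Nikishin systems in normal form supported in $[0,R]$. By Theorems~\ref{thm:pos} and \ref{thm:inf}(b), their coefficients lie in $(0,R]$. Along a subsequence they converge termwise to a sequence $\alpha$ with $0\le\alpha_n\le R$. Since moments are polynomials in the coefficients, $\vec\mu$ has Stieltjes coefficients $\alpha$.

Suppose that $\alpha_n$ is the first zero term. Then $\psi_{n+1}=\psi_n$. By \eqref{rec}, the vector $(\psi_n,\ldots,\psi_{n+d})$ is the image of $(\psi_0,\ldots,\psi_d)$ under an invertible matrix over $\R(t)$. Thus $p_0+\sum_jp_j\widehat\mu_j=0$ for some polynomials that are not all zero. Stieltjes inversion gives $\sum_jp_jd\mu_j=0$, which contradicts nondegeneracy. So $\alpha$ is positive and (ii) holds.

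Assume (iii). Then $\vec\mu$ is nondegenerate by Proposition~\ref{prop:tau}, and it satisfies Definition~\ref{def:N}(a) by Proposition~\ref{prop:approx}. This is (i). Formulas \eqref{struct1}--\eqref{struct2} are proved in Proposition~\ref{prop:struct}.
\end{proof}

\begin{remark}
The constants $a_{k,j}$ and $b_{k,j}$ account for mass that escapes to $0$ and $\infty$, the two points where consecutive half-lines touch. They cannot be dropped. Indeed, for $d=2$ a nondegenerate pair belongs to $\NN_2$ if and only if \eqref{struct1}--\eqref{struct2} hold and $\mu_2(\{0\})\le a_{2,2}\,\mu_1(\{0\})$.

The inequality is necessary because the approximating densities $\phi_{2,2}$ are increasing. For sufficiency, replace $a_{2,2}+b_{2,2}x$ by $a_{2,2}x/(x+\epsilon^2)+b_{2,2}x/(1+\epsilon x)$, restrict $\mu_1$ and $\sigma_2$ to $[\epsilon,1/\epsilon]$, and split the mass $\mu_1(\{0\})$ between the points $\epsilon$ and $\epsilon^3$. Then make the supports infinite by a small perturbation, normalize, and let $\epsilon\to0$.
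\end{remark}

\begin{corollary}
A bounded Hessenberg matrix $H$ has a positive bidiagonal factorization \eqref{PBF} if and only if it is the step-line recurrence matrix of some $\vec\mu\in\NN_d$.
\end{corollary}

\begin{proof}
Each $\alpha_n$ is a summand in a diagonal entry of $H$, so $\alpha$ is bounded when $H$ is. Now apply Theorem~\ref{thm:favard} and Proposition~\ref{prop:tau}.
\end{proof}

The next corollary says that the Chebyshev property on which Nikishin's construction rests has no other source. For $d=2$ it is a form of L\"owner's theorem \cite{Low34}.

\begin{corollary}\label{cor:loewner}
Let $\varphi_1,\ldots,\varphi_d$ be continuous on a compact interval $\Delta\subset(0,\infty)$, and put $\varphi_{i+d}(x):=x\varphi_i(x)$. Suppose that
\[
\det\big[\varphi_{r+q}(x_p)\big]_{p,q=0}^l>0
\]
for all $r\ge1$, $l\ge0$, and $x_0<\cdots<x_l$ in $\Delta$. Then, up to positive constant factors, the ratios $\varphi_j/\varphi_1$, $j\le d$, are the restrictions to $\Delta$ of functions $\phi_{2,j}$ of the form \eqref{struct2}.
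\end{corollary}

\begin{proof}
Let $\mu_j$ be the normalized measures $\varphi_j\,dx$ on $\Delta$. Then $\tau_n>0$ by Andr\'eief's identity, and Theorem~\ref{thm:favard} applies.
\end{proof}

\begin{remark}
Consider a Nikishin system whose generating measures are supported on whole intervals $\Delta_k$, with $\Delta_1\subset(0,\infty)$. Suppose that a triangular transformation takes it into $\NN_d$. Apply the identity theorem to \eqref{struct1} and compare the jumps level by level. This gives $(-1)^{k-1}\Delta_k\subset[0,\infty)$ for all $k$. Thus positivity of the coefficients forces the intervals to alternate.
\end{remark}

\subsection{JMs for Nikishin systems: spectral decomposition}

Fix $\vec\mu\in\NN_d$ with coefficients $\alpha$. Let $(\rho_{n,1},\ldots,\rho_{n,d})\in\NN_d$ correspond to the shifted sequence $\{\alpha_{n+k}\}_{k\ge0}$, and put $\rho_n:=\rho_{n,1}$. Then $\rho_0=\mu_1$ and
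\begin{equation}\label{rho}
\widehat\rho_{n,i}(z)=\frac{\psi_{n+i}(1/z)}{z\,\psi_n(1/z)}=z^{l(n+i)-l(n)-1}\,\frac{L_{n+i}(z)}{L_n(z)},\qquad n\ge1 .
\end{equation}
The functions $\phi_{2,j}$ in \eqref{struct1} are strictly positive. Hence Theorem~\ref{thm:favard} shows that
\begin{equation}\label{equiv}
\rho_{n,1},\ldots,\rho_{n,d}\ \text{ are mutually absolutely continuous on }(0,\infty).
\end{equation}

For a measure $\rho$ on $[0,\infty)$, let $\widetilde\rho$ be the even measure on $\R\setminus\{0\}$ whose image under $w\mapsto w^2$ is $\rho|_{(0,\infty)}$. Let $M(\rho)$ be multiplication by $w$ in $L^2(\widetilde\rho)$. Finally, let $\mathcal Z$ be the set of $x\in(0,\infty)\setminus\supp\mu_1$ such that $L_{\Pi(X)}(x)=0$ for some vertex $X$ of $\T_j$ with $\iota(X)\ge2$.

\begin{theorem}\label{thm:dec}
{\rm(a)} The restriction of $\J_j$ to $(\ker\J_j)^\perp$ is unitarily equivalent to
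\[
M(\mu_1)\ \oplus\ \bigoplus_{X\in\T_j}M\big(\rho_{\Pi(X)}\big)^{\oplus(\iota(X)-1)} .
\]
{\rm(b)} A real $w\ne0$ belongs to $\sigma(\J_j)$ if and only if $w^2$ lies in the closure of $\supp\mu_1\cup\mathcal Z$. If $w^2\notin\supp\mu_1$, then $w$ is an eigenvalue if and only if $w^2\in\mathcal Z$.

{\rm(c)} If $d\ge2$, the absolutely continuous part of $\J_j$ is unitarily equivalent to the sum of infinitely many copies of the absolutely continuous part of $M(\mu_1)$.
\end{theorem}

\begin{proof}
(a) As in \cite{DY22}, we attach an invariant subspace to each vertex. Let $\J_{[X]}$ be the restriction of $\J_j$ to the subtree with root $X$, and let $\mathcal C_X$ be the cyclic subspace of $e_X$ for $\J_{[X]}$. Put
\[
\J':=\bigoplus_{Y\in ch(X)}\J_{[Y]},\qquad \mathcal K_X:=\bigoplus_{Y\in ch(X)}\mathcal C_Y,\qquad v_X:=\sum_{Y\in ch(X)}W_Y^{1/2}e_Y .
\]
Let $\mathcal D_X\subset\mathcal K_X$ be the cyclic subspace of $v_X$ for $\J'$, and let $\mathcal H_X:=\mathcal K_X\ominus\mathcal D_X$.

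We have $\J_{[X]}e_X=v_X$. If $f$ is supported on the strict descendants of $X$, then $\J_jf=\J_{[X]}f=\J'f+\langle f,v_X\rangle e_X$. It follows that $\mathcal C_X=\mathbb Ce_X\oplus\mathcal D_X$, and that $\mathcal H_X$ is invariant under $\J_j$, with $\J_j=\J'$ on it. In particular, $\mathbb Ce_X\oplus\mathcal K_X=\mathcal C_X\oplus\mathcal H_X$. Induction on $k$ now gives
\[
\mathcal C_O\oplus\bigoplus_{|X|<k}\mathcal H_X=\mathrm{span}\{e_X:|X|<k\}\oplus\bigoplus_{|Y|=k}\mathcal C_Y .
\]
Hence $\ell^2(\T_j)=\mathcal C_O\oplus\bigoplus_X\mathcal H_X$.

Let $\Pi(X)=n$, and let $Y\in ch(X)$ have the label $n+i$. Then $\J_{[Y]}$ is the matrix $\J_i$ of the sequence shifted by $n$. Its spectral measure at $e_Y$ is even, since the odd moments vanish. So this measure equals $\widetilde\rho_{n,i}$ away from zero.

By \eqref{equiv}, the part of $\mathcal K_X$ orthogonal to the kernel can be identified with $L^2(\widetilde\rho_n;\mathbb C^{\iota(X)})$, so that $\J'$ becomes multiplication by $w$. The vector $v_X$ becomes a vector field that is nonzero almost everywhere, and $\mathcal D_X$ consists of its scalar multiples. The orthogonal complement is therefore equivalent to $L^2(\widetilde\rho_n;\mathbb C^{\iota(X)-1})$. In the same way, $\mathcal C_O$ contributes $M(\mu_j)$, which is equivalent to $M(\mu_1)$.

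(b) By \eqref{struct1}, the functions $\psi_n(1/z)$ are holomorphic outside of $\supp\mu_1\cup\{0\}$. By \eqref{rho}, the part of $\rho_n$ on $(0,\infty)\setminus\supp\mu_1$ is carried by the zeros of $L_n$.

Conversely, let $x$ be such a zero and suppose that $\rho_n(\{x\})=0$. By \eqref{equiv}, none of the functions $\widehat\rho_{n,i}$ has a pole at $x$. Hence $\psi_n,\ldots,\psi_{n+d}$ all vanish at $1/x$. Running \eqref{rec} backwards we get $\psi_0(1/x)=0$, which is false. So every such zero is an atom of $\rho_n$, and (b) follows from (a).

(c) Dividing \eqref{rec} by $\psi_{n+1}$ gives
\[
1/\widehat\rho_{n,1}(z)=z-\alpha_nz\,\widehat\rho_{n+1,d}(z).
\]
Taking imaginary parts of the boundary values, we see that the absolutely continuous parts of $\rho_{n,1}$ and $\rho_{n+1,d}$ are equivalent. By \eqref{equiv}, those of all $\rho_n$ are equivalent. Every vertex has a child $X$ with $\iota(X)=d$, so the sum in (a) has infinitely many terms.
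\end{proof}

\subsection{JMs for Nikishin systems: spectrum and spectral type}

For Nikishin systems proper, the previous theorem takes a simple form.

\begin{theorem}\label{thm:type}
Let $d\ge2$, and let $\vec\mu$ be a Nikishin system in normal form. Let $\Delta_1$ be the convex hull of $\supp\sigma_1$, and put $\Sigma:=\{w\in\R:w^2\in\Delta_1\}$.

{\rm(a)} Zero is an eigenvalue of $\J_j$ of infinite multiplicity, and $\sigma(\J_j)\subset\{0\}\cup\Sigma$. If $\supp\sigma_1=\Delta_1$, then $\sigma(\J_j)=\{0\}\cup\Sigma$.

{\rm(b)} Suppose that $\sigma_1$ is absolutely continuous, and that its density is bounded away from $0$ and $\infty$ on compact subsets of the interior of $\Delta_1$. Then the restriction of $\J_j$ to $(\ker\J_j)^\perp$ is unitarily equivalent to multiplication by $w$ in $L^2(\Sigma,dw;\ell^2)$. In particular, it is purely absolutely continuous and has uniform infinite multiplicity.
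\end{theorem}

\begin{proof}
Let $n\ge1$ and $l=l(n)$. By Lemma~\ref{lem:cheb}, the density $Q_n/d\sigma_1$ has at most $l$ zeros on $(0,\infty)$. By orthogonality, it changes sign at least $l$ times inside $\Delta_1$. Let $\omega_n$ be the monic polynomial of degree $l$ that vanishes at these sign changes. Then $\lambda_n:=\omega_nQ_n$ has constant sign and total mass $1$, so it is a probability measure. Orthogonality gives
\begin{equation}\label{lambda}
\omega_n(z)L_n(z)=\widehat\lambda_n(z).
\end{equation}

(a) By \eqref{lambda}, $L_n$ has no zeros in $\mathbb C\setminus\Delta_1$. So $\mathcal Z\subset\Delta_1$, and Theorem~\ref{thm:dec}(b) gives the claims on the nonzero spectrum.

Now let $\iota(X)=d$ and $n=\Pi(X)\equiv1\pmod{d+1}$. There are infinitely many such vertices, because every label $m\ge d+1$ occurs and a vertex with label $m$ has a child with label $m+d$. For $1\le i\le d$ we have $l(n+i)=l(n)$. So \eqref{rho} gives $\rho_{n,i}(\{0\})=L_{n+i}(0)/L_n(0)\ne0$. Thus $\J'$ has a $d$-dimensional kernel in $\mathcal K_X$. At most one of these dimensions lies in $\mathcal D_X$, so $\mathcal H_X$ contains a nonzero vector from $\ker\J_j$.

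(b) By Theorem~\ref{thm:dec}, it suffices to show that each $\rho_n$, $n\ge1$, is absolutely continuous on $\Delta_1$. Let $F$ be the finite set consisting of the endpoints of $\Delta_1$ and the zeros of $\omega_n$.

Near any point of $\Delta_1\setminus F$ the density of $\lambda_n$ is bounded below. Hence $1/L_n(x+\ic\epsilon)$ is bounded there, uniformly for small $\epsilon>0$. The density of $Q_{n+1}$ is locally bounded, so $L_{n+1}(\cdot+\ic\epsilon)$ is locally bounded in $L^2$. By \eqref{rho}, the same is true of $\widehat\rho_n(\cdot+\ic\epsilon)$. Therefore $\rho_n$ is absolutely continuous on $\Delta_1\setminus F$.

Let $x\in F$. If $x$ is an endpoint, then $|\mathrm{Re}\,\widehat\lambda_n(x+\ic\epsilon)|\ge c>0$ for small $\epsilon$. If $\omega_n(x)=0$, then $|\mathrm{Im}\,\widehat\lambda_n(x+\ic\epsilon)|\ge c\epsilon$ and $|\omega_n(x+\ic\epsilon)|\le C\epsilon$. In both cases $1/L_n(x+\ic\epsilon)$ stays bounded. Since $Q_{n+1}$ has no atoms, $\epsilon L_{n+1}(x+\ic\epsilon)\to0$. Hence $\rho_n(\{x\})=0$.
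\end{proof}

\appendix

\section{}\label{appA}

This appendix contains the proof of Theorem~\ref{thm:pos}. It rests on a signed version of Nikishin's observation \cite{Nik80} that the functions \eqref{phi} generate Chebyshev systems.

\begin{lemma}\label{lem:cheb}
Let $\sigma_2,\ldots,\sigma_d$ have infinite compact supports in $(0,\infty)$. Put $\varphi_{j+dk}(x):=x^k\phi_{2,j}(x)$ for $1\le j\le d$ and $k\ge0$. Then
\[
D:=\det\big[\varphi_{r+q}(x_p)\big]_{p,q=0}^l>0
\]
for all $r\ge1$, $l\ge0$, and $0<x_0<\cdots<x_l$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, $D$ is a positive multiple of a Vandermonde determinant. Let $d\ge2$. Dividing the rows by powers of $x_p$, we may assume that $r\le d$.

Let $\theta_1,\theta_2,\ldots$ be the analogous sequence of order $d-1$ built from $\sigma_3,\ldots,\sigma_d$. Put
\[
K\theta(x):=\int\frac{x}{x+y}\,\theta(y)\,d\sigma_2(y).
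\]
Then $\varphi_{1+dk}=x^k$ and $\varphi_{j+dk}=x^kK\theta_{j-1}$ for $2\le j\le d$. We have $xK\theta=x\int\theta\,d\sigma_2-K(y\theta)$. Hence $x^kK\theta_{j-1}$ differs from $(-1)^kK\theta_{j-1+(d-1)k}$ by a combination of $x,\ldots,x^k$. These monomials precede it among the columns of $D$.

Thus $D$ equals, up to a sign depending only on $d,r,l$, the determinant with the columns
\[
x^\varepsilon,\ldots,x^m,\quad K\theta_{r'+1},\ldots,K\theta_{r'+h},
\]
where $\varepsilon\in\{0,1\}$ and $(m+1-\varepsilon)+h=l+1$. One of the two groups may be empty. By the composition formula for determinants, this determinant is
\[
\int_{y_1<\cdots<y_h}\det\Big[x_p^\varepsilon,\ldots,x_p^m,\frac{x_p}{x_p+y_1},\ldots,\frac{x_p}{x_p+y_h}\Big]_{p=0}^{l}\ \det\big[\theta_{r'+q}(y_i)\big]_{i,q=1}^h\ \prod_{i=1}^hd\sigma_2(y_i).
\]
The second factor is positive by induction. The first one never vanishes. Indeed, a nontrivial combination of its columns has the form $x^\varepsilon p(x)/\prod_i(x+y_i)$ with $p\not\equiv0$ and $\deg p\le l$. By continuity, the first factor has constant sign. So $D\ne0$, and the sign of $D$ depends only on $d,r,l$.

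To find this sign, take $d\sigma_k=y^{1/d-1}dy$ on $[\epsilon,1/\epsilon]$ for all $k$. For $0<\beta<1$,
\[
\int_0^\infty\frac{x}{x+y}\,y^{\beta-1}dy=\frac{\pi}{\sin\pi\beta}\,x^\beta .
\]
Hence $\varphi_i(x)$ tends to a positive multiple of $x^{(i-1)/d}$ as $\epsilon\to0$. The limit of $D$ is then a positive multiple of a generalized Vandermonde determinant, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Each $\nu_i$ is a positive multiple of $\varphi_i\,d\sigma_1$. By Andr\'eief's identity, $\tau_n$ is a positive multiple of
\[
\int_{x_0<\cdots<x_l}\prod_{p<q}(x_q-x_p)\,\det\big[\varphi_{r+q}(x_p)\big]_{p,q=0}^l\prod_{p=0}^ld\sigma_1(x_p).
\]
This is positive by Lemma~\ref{lem:cheb}, since $\supp\sigma_1$ is infinite.
\end{proof}

\section{}\label{appB}

Here we complete the proof of Theorem~\ref{thm:favard}. The idea is that each step of the recursion \eqref{recN} acts on the generating measures of a Nikishin system and preserves their positivity. The operations below are Chevalley generators of a loop group; cf.\ Lam and Pylyavskyy \cite{LP13}. The change of measures in Lemma~\ref{lem:moves}(b) is akin to those used by Fidalgo Prieto and L\'opez Lagomasino \cite{FL11}.

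Functions of the form
\[
\phi(x)=a+bx+\int_{(0,\infty)}\frac{x}{x+y}\,d\lambda(y),\qquad a,b\ge0,\quad\lambda\ge0,
\]
are called complete Bernstein functions. We call $\lambda$ the representing measure of $\phi$. Equivalently, $\phi(x)=\int_{[0,\infty]}\frac{x(1+y)}{x+y}\,d\pi(y)$, where the finite measure $\pi$ has mass $\phi(1)$ and is uniquely determined by $\phi$; see \cite[Chapter~6]{SSV}. This implies two facts.

\begin{itemize}
\item[(F1)] $\min(1,x)\,\phi(1)\le\phi(x)\le\max(1,x)\,\phi(1)$.
\item[(F2)] A sequence of such functions that is bounded at $x=1$ has a subsequence converging locally uniformly on $(0,\infty)$ to a function of the same kind. The measures $\pi$ converge weakly on $[0,\infty]$ along it. In particular, the representing measures converge vaguely on $(0,\infty)$.
\end{itemize}

\subsection{Approximation by Nikishin systems}

Let $\mathcal F$ be the set of vectors $(\Phi_0,\ldots,\Phi_d)$ of functions on $(0,\infty)$ with the following property: $\Phi_0>0$, and $(\Phi_1/\Phi_0,\ldots,\Phi_d/\Phi_0)$ is a locally uniform limit of vectors $(\phi_{1,1},\ldots,\phi_{1,d})$ given by \eqref{phi} with finitely supported measures $\sigma_k$. Zero measures are allowed, so $(1,0,\ldots,0)\in\mathcal F$.

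\begin{lemma}\label{lem:moves}
For every $c>0$, the set $\mathcal F$ is invariant under each of the following changes of one component:
\[
{\rm(a)}\ \ \Phi_j\mapsto c\,\Phi_j;\qquad{\rm(b)}\ \ \Phi_{k-1}\mapsto\Phi_{k-1}+c\,\Phi_k\ \ (1\le k\le d);\qquad{\rm(c)}\ \ \Phi_d\mapsto\Phi_d+cx\,\Phi_0 .
\]
\end{lemma}

\begin{proof}
The three operations act continuously on the ratios $\Phi_j/\Phi_0$, which are nonnegative. So it suffices to treat the vector $(1,\phi_{1,1},\ldots,\phi_{1,d})$ with finitely supported $\sigma_k$.

(a) Replace $\sigma_j$ by $c\sigma_j$ if $j\ge1$, and $\sigma_{j+1}$ by $\sigma_{j+1}/c$ if $j<d$.

(b) Let $\mathbf e_0,\ldots,\mathbf e_d$ be the standard basis of $\R^{d+1}$, and let $I_i:=(-1)^i(0,\infty)$. Define rational vector functions
\[
u_d:=\mathbf e_d,\qquad u_{i-1}(z):=\sum_{j=i-1}^d\phi_{i,j}\big((-1)^{i-1}z\big)\,\mathbf e_j,\quad 1\le i\le d .
\]
Then $u_0$ is the given vector, and \eqref{phi} takes the form
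\[
u_{i-1}(z)=\mathbf e_{i-1}+\sum_{\zeta\in I_i}\frac{z}{z-\zeta}\,\sigma_i(\{|\zeta|\})\,u_i(\zeta).
\]
By Liouville's theorem, rational functions $u_0,\ldots,u_d$ arise in this way from some finitely supported positive measures if and only if the following hold:
\begin{itemize}
\item[(N1)] each $u_i$ is bounded at infinity, and $u_i(0)=\mathbf e_i$;
\item[(N2)] $u_d$ has no poles; the poles of $u_{i-1}$ are simple and lie in $I_i$; the residue of $u_{i-1}$ at a pole $\zeta$ is a positive multiple of $\zeta u_i(\zeta)$.
\end{itemize}

Let $A$ be the matrix that adds $c$ times the $k$-th component to the $(k-1)$-st one. Put
\[
q(z):=1+c\,\phi_{k,k}(x),\qquad x=(-1)^{k-1}z .
\]
We have $q\ge1$ for $x\in[0,\infty]$. Unless $q\equiv1$, the function $q$ preserves the upper and the lower half-planes of the variable $x$, and $dq/dx>0$ at real points. So the zeros $\zeta$ of $q$ are simple, lie in $I_k$, and satisfy $\zeta q'(\zeta)<0$. Define
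\[
u'_{k-1}:=\frac{Au_{k-1}}{q},\qquad u'_k:=q\,Au_k-c\,Au_{k-1},\qquad u_i':=Au_i\quad(i\ne k-1,k).
\]
Condition (N1) holds for the new functions, since $q(0)=1$, $q(\infty)\ge1$, and $A\mathbf e_k=\mathbf e_k+c\,\mathbf e_{k-1}$. Condition (N2) has to be checked for three of them.

\emph{The function $u'_k$.} At a pole $\zeta\in I_k$ of $u_{k-1}$, put $s=\sigma_k(\{|\zeta|\})$. The residue of $q$ is $c\zeta s$, and that of $Au_{k-1}$ is $\zeta s\,Au_k(\zeta)$. The two contributions cancel, so $u_k'$ is regular at $\zeta$. At a pole $\zeta\in I_{k+1}$ of $u_k$, the residue of $Au_k$ is multiplied by $q(\zeta)>0$. It thus remains a positive multiple of $\zeta u'_{k+1}(\zeta)$.

\emph{The function $u'_{k-1}$.} The poles of $Au_{k-1}$ are cancelled by those of $q$. At a zero $\zeta$ of $q$ we have $u'_k(\zeta)=-cAu_{k-1}(\zeta)$. So the residue of $u'_{k-1}$ there is
\[
\frac{Au_{k-1}(\zeta)}{q'(\zeta)}=\frac{-1}{c\,\zeta q'(\zeta)}\ \zeta u'_k(\zeta),
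\]
and the scalar factor is positive.

\emph{The function $u'_{k-2}$, if $k\ge2$.} Its residue at a pole $\zeta\in I_{k-1}$ is a positive multiple of $\zeta Au_{k-1}(\zeta)=q(\zeta)\,\zeta u'_{k-1}(\zeta)$, and $q(\zeta)>0$.

Hence $u'_0,\ldots,u_d'$ come from finitely supported positive measures. On $(0,\infty)$, the vector $Au_0$ is $u_0'$ times a positive function. So $Au_0\in\mathcal F$.

(c) For large $R$, add to every $\sigma_k$ the mass $s:=(2^{d-1}cR)^{1/d}$ at the point $R$. By \eqref{phi},
\[
\phi_{1,j}(x)=\sum_{y_1,\ldots,y_j}\ \prod_{i=1}^j\frac{y_{i-1}}{y_{i-1}+y_i}\,\sigma_i(\{y_i\}),\qquad y_0:=x .
\]
The terms in which no $y_i$ equals $R$ give the original function. In any other term, a maximal run of $p$ consecutive variables equal to $R$ contributes a factor $\mathcal O(s^p/R)$, locally uniformly in $x$. The remaining factors are bounded. As $R\to\infty$, such a term tends to zero unless $p=j=d$. The one exceptional term is $2^{1-d}s^dx/(x+R)$, and it tends to $cx$.
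\end{proof}

\begin{proposition}\label{prop:approx}
Let $\alpha$ be bounded and positive, and let $\vec\mu$ be as in Theorem~\ref{thm:inf}(a). Then $\vec\mu$ satisfies Definition~\ref{def:N}(a).
\end{proposition}

\begin{proof}
Let $N=(d+1)L$. For $0\le l\le L$ and $0\le j\le d$, put
\[
\Phi^{(l)}_j(x):=x^{-l}\,\psi^{[N]}_{(d+1)l+j}(-1/x).
\]
Then $\Phi^{(L)}=x^{-L}(1,0,\ldots,0)\in\mathcal F$. For $l<L$, the recursion \eqref{recN} becomes
\[
\Phi_d^{(l)}=\alpha_{(d+1)l+d}\,\Phi_d^{(l+1)}+x\,\Phi_0^{(l+1)},\qquad
\Phi_j^{(l)}=\alpha_{(d+1)l+j}\,\Phi_j^{(l+1)}+\Phi_{j+1}^{(l)}\quad(j<d).
\]
If the components are updated in the order $d,d-1,\ldots,0$, each update is a composition of two operations from Lemma~\ref{lem:moves}. Hence $\Phi^{(0)}\in\mathcal F$.

By \eqref{finite},
\[
\frac{\Phi_j^{(0)}(x)}{\Phi_0^{(0)}(x)}=\int\frac{x}{x+y}\,d\mu_j^{[N]}(y),
\]
where $\mu_j^{[N]}$ is the spectral measure of $e_O$ with respect to $(\J_j^{[N]})^2$. These measures are supported in $[0,\|\J_j\|^2]$, and each of their moments eventually equals that of $\mu_j$. So they converge weakly to $\mu_j$.

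By a diagonal argument, there are finitely supported measures $\sigma_1^{(i)},\ldots,\sigma_d^{(i)}$ such that, for all $j$ and $x>0$,
\[
\phi_{1,j}^{(i)}(x)=\int\frac{x}{x+y}\,\phi^{(i)}_{2,j}(y)\,d\sigma^{(i)}_1(y)\ \longrightarrow\ \int\frac{x}{x+y}\,d\mu_j(y).
\]
By (F2) and uniqueness of $\pi$, the measures $(1+y)^{-1}\phi_{2,j}^{(i)}d\sigma_1^{(i)}$ converge weakly on $[0,\infty]$ to $(1+y)^{-1}d\mu_j$.

Fix $R>\max_j\|\J_j\|^2$ and restrict $\sigma_1^{(i)}$ to $(0,R]$. Then $\phi_{2,j}^{(i)}d\sigma_1^{(i)}\to d\mu_j$ weakly on $[0,R]$. Finally, add to each $\sigma_k^{(i)}$ a sufficiently small multiple of the Lebesgue measure on $[R/2,R]$, and normalize. We obtain Nikishin systems in normal form that converge to $\vec\mu$.
\end{proof}

\subsection{Structure of the limits}

We call a family of functions or measures \emph{independent} if it satisfies no nontrivial linear relation with polynomial coefficients.

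\begin{proposition}\label{prop:struct}
Every $\vec\mu\in\NN_d$ has the form \eqref{struct1}--\eqref{struct2}.
\end{proposition}

\begin{proof}
Take Nikishin systems in normal form that converge to $\vec\mu$. Rescaling their generating measures, we may assume that all $c_j$ in \eqref{normal} equal $1$. Put
\[
d\lambda^{(i)}_{k,j}:=\phi^{(i)}_{k+1,j}\,d\sigma_k^{(i)},\qquad k\le j\le d .
\]
This is the representing measure of $\phi^{(i)}_{k,j}$. We claim that, along a subsequence and for each $k$, the measures $\lambda_{k,k}^{(i)},\ldots,\lambda^{(i)}_{k,d}$ converge vaguely on $(0,\infty)$ to independent measures $\lambda_{k,k},\ldots,\lambda_{k,d}$.

For $k=1$ the limits are the restrictions of $\mu_j$ to $(0,\infty)$. They are independent, because multiplying a relation between them by $x$ gives a relation between the $\mu_j$.

Assume the claim for some $k<d$, and put $\sigma_k:=\lambda_{k,k}$. This is the limit of $\sigma_k^{(i)}$, and it is nonzero by independence. Let $j>k$. The measures $\lambda^{(i)}_{k,j}$ are locally bounded, so (F1) shows that the numbers $\phi^{(i)}_{k+1,j}(1)$ are bounded. By (F2) we may assume that $\phi^{(i)}_{k+1,j}$ converge locally uniformly to a complete Bernstein function $\phi_{k+1,j}$, and that $\lambda^{(i)}_{k+1,j}$ converge vaguely to its representing measure $\lambda_{k+1,j}$. Moreover,
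\begin{equation}\label{density}
d\lambda_{k,j}=\phi_{k+1,j}\,d\sigma_k .
\end{equation}
By \eqref{density}, the functions $1,\phi_{k+1,k+1},\ldots,\phi_{k+1,d}$ are independent.

Suppose that $\sum_{j>k}p_j\,d\lambda_{k+1,j}=0$ for some polynomials $p_j$. Put $g_j(y):=p_j(y)/(1+y)^M$ with $M\ge\max_j\deg p_j$. Each $g_j$ is a combination of the powers $(1+y)^{-m}$, $0\le m\le M$, and
\[
\frac{(1-x)^{-m}-(1+y)^{-m}}{x+y}=\sum_{p=1}^m(1-x)^{-p}(1+y)^{-(m+1-p)} .
\]
The functions of $y$ on the right are integrable with respect to $\lambda_{k+1,j}$. Therefore
\[
g_j(-x)\,\phi_{k+1,j}(x)-\int\frac{x\,g_j(y)}{x+y}\,d\lambda_{k+1,j}(y)
\]
is a rational function of $x$. Summing over $j$, we find that $\sum_{j>k}g_j(-x)\phi_{k+1,j}(x)$ is rational. Hence all $p_j$ vanish, and the claim holds for $k+1$.

Put also $\sigma_d:=\lambda_{d,d}$. By independence, no nonzero polynomial annihilates $\sigma_k$, so its support is infinite. Formula \eqref{density} with $k=1$ is \eqref{struct1}. For $k\ge2$ it identifies the representing measure of $\phi_{k,j}$, which gives \eqref{struct2}.
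\end{proof}

\end{document}
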